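# Sharp vanishing bounds for ADE M-strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive vanishing bounds for the refined Gopakumar–Vafa invariants of M-strings in 6d (2,0) SCFTs, for every ADE type and every base degree. The only inputs are the modular ansatz and the Gopakumar–Vafa form of the free energy. We obtain three inequalities, each of which is attained, and a closed formula for all invariants that saturate the first. The formula disproves both lines of the vanishing bound conjectured by Duan and Nahmgoong. Their bound on the right spin fails in every rank at least three, and their bound on the left spin fails in type E.

## 1 Introduction

The self-dual strings of a 6d (2,0) SCFT are labeled by a base degree $n$ in the positive cone of an ADE root lattice. Their elliptic genera $Z_n$ generate the refined Gopakumar–Vafa (GV) invariants $N^{n,e,\mu}_{j_-j_+}$, where $e$ is the fiber degree and $\mu$ the mass degree. In type A there is an explicit formula for $Z_n$ [2]. In types D and E the available quiver descriptions do not see the mass parameter [3], and one relies on indirect methods.

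One such method uses blowup equations [8, 9]. Another is the modular bootstrap [4–6], which writes $Z_n$ as a ratio of Jacobi forms and fixes the numerator by requiring the GV invariants of large spin to vanish. Duan and Nahmgoong [1] applied the bootstrap to all ADE types. From data at low base degree they conjectured a uniform vanishing bound, and proposed it as the input at arbitrary degree. A bound of similar shape was later conjectured for twisted compactifications [9]. To our knowledge, the conjecture of [1] has been neither proved nor corrected.

In this paper we show that explicit vanishing bounds follow from the modular ansatz itself. With $M=\max_a n_a$, a nonzero invariant must satisfy
$$2j_-+2j_++|\mu|\le 2eM+1,$$
together with a separate bound on each spin (Theorem 1). We then compute every invariant on the boundary of this inequality (Theorem 2). Some of them lie outside the region allowed in [1]. The bootstrap with that conjecture as input therefore has no solution at $n=(3,3,3)$ in $A_3$, or at $n=(1,2,2,2,1,1)$ in $E_6$.

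The proof follows a single Fourier coefficient of $Z_n$ across the poles at torsion points. Several of its ingredients have precedents. Elliptic genera of negative index are known to be fixed by their poles [6, 7]. Wall-crossing of the Fourier coefficients of meromorphic Jacobi forms is studied in [10, 11]. Our Lemma 1 is a local version of the stability of admissible series under quadratic twists [12, 13]. What we add is an estimate on the poles that is uniform in the base degree, and a maximum principle that turns it into bounds on spins.

Our results concern any series that satisfies the standard bootstrap conditions recalled below. As in [1], these are the physical input, and we do not construct the D- and E-type series. The inconsistency of the conjecture with these conditions needs no existence assumption. We also derive a type-A counterexample directly from the known partition function.

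Section 2 fixes the conventions and recalls the conjecture. Section 3 proves the bounds. Section 4 gives the closed formula, the counterexamples and some checks. Section 5 concludes, and appendix A proves three elementary facts about Fourier expansions.

## 2 Elliptic genera and GV invariants

Let $\Omega$ be the Cartan matrix and $\alpha_a$ the simple roots. We identify $n$ with $\sum_a n_a\alpha_a$ and write
$$(n,n)=\sum_{a,b}\Omega_{ab}n_an_b,\qquad |n|=\sum_an_a,\qquad M(n)=\max_a n_a .$$
Degrees are ordered componentwise. The string partition function is $Z=1+\sum_{n>0}Z_nQ^n$.

Put $\mathsf e(x)=e^{2\pi ix}$, $q=\mathsf e(\tau)$, $u=e^{-\epsilon_-}$, $v=e^{-\epsilon_+}$ and $y=e^{-m}$. Let $U=u+u^{-1}$, and define $V$ and $Y$ likewise. We use coordinates $z=(z_1,z_2,z_3)$ with
$$q_1=uv=\mathsf e(z_1),\qquad q_2=v/u=\mathsf e(z_2),\qquad t=y/v=\mathsf e(z_3).$$
Then $V-U=(1-q_1)(1-q_2)/v$ and $Y-V=(1-t)(1-tq_1q_2)/(tv)$. The index given by the anomaly polynomial is
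$$I_n(z)=z_1L_n(z)+|n|\,z_3(z_2+z_3),\qquad L_n(z)=\tfrac12(n,n)z_2+|n|z_3 .\tag{2.1}$$
We normalize the odd theta function as
$$\theta(x)=\big(\mathsf e(x/2)-\mathsf e(-x/2)\big)\prod_{l\ge1}\frac{(1-q^l\mathsf e(x))(1-q^l\mathsf e(-x))}{(1-q^l)^2}.$$

The bootstrap of [1] rests on three conditions.

**(A) Modular ansatz.** $Z_n=\mathcal N_n/\mathcal D_n$, where $\mathcal D_n=\prod_a\prod_{k=1}^{n_a}\theta(kz_1)\theta(kz_2)$. The numerator is a polynomial in $E_4$, $E_6$ and the weak Jacobi forms $\varphi_{-2,1},\varphi_{0,1}$ of $\epsilon_+$, $\epsilon_-$ and $m$. The ratio has weight zero and index $I_n$, and is invariant under the flip $(u,v,y)\to(-u,-v,-y)$.

**(B) GV form.** $\log Z=\sum_{k\ge1}\frac1kG(k\tau;kz;Q^k)$, where $G=\sum_nG_nQ^n$ and
$$f_n:=(V-U)G_n=\sum_{e,\mu,j_\pm}(-1)^{2j_-+2j_+}N^{n,e,\mu}_{j_-j_+}\,\chi_{j_-}(u)\chi_{j_+}(v)\,q^ey^\mu .$$
Here $\chi_j$ is the $SU(2)$ character, and the sum is finite for each $n$ and $e$. We assume neither positivity nor integrality.

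**(C) Perturbative data.** At $q=0$, $f_n=Y-V$ if $n$ is a positive root, and $f_n=0$ otherwise.

The flip symmetry makes $Z_n$ periodic under $z\to z+\mathbb Z^3$. For $\gamma\in SL(2,\mathbb Z)$ with bottom row $(c,c')$ and $J=c\tau+c'$, and for $\lambda\in\mathbb Z^3$, condition (A) gives
$$Z_n(\gamma\tau;z/J)=\mathsf e\big(cI_n(z)/J\big)Z_n(\tau;z),\tag{2.2}$$
$$Z_n(\tau;z+\lambda\tau)=\mathsf e\Big(\frac{I_n(z)-I_n(z+\lambda\tau)}{\tau}\Big)Z_n(\tau;z).\tag{2.3}$$
Both $Z_n$ and $I_n$ are invariant under $z_1\leftrightarrow z_2$, and under the mass reflection $z_3\to-z_1-z_2-z_3$. Every argument below at degree $n$ uses these conditions only at degrees $\le n$.

**Conjecture** (Duan–Nahmgoong [1]). Let $\mu\ge0$ and $M=M(n)$. Put $\eta=\frac12(\mu-e-1)$ if $\mu\ge e+2$, and $\eta=0$ otherwise. A nonzero invariant satisfies
$$2j_-\le eM-\eta,\tag{2.4}$$
$$2j_+\le(e+2)M-\eta.\tag{2.5}$$

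## 3 Vanishing bounds from modularity

In subsection 3.1 we express the poles of $Z_n$ at torsion points through lower base degrees. In subsection 3.2 we use this to bound the size of $Z_n$ as $q\to0$. Subsection 3.3 translates the result into bounds on spins.

### 3.1 Poles at torsion points

Consider series $A=1+\sum_nA_nQ^n$ whose coefficients are meromorphic near $\delta=0$. Write $A\approx B$ if $\log A$ and $\log B$ have at most simple poles at $\delta=0$, with equal residues. In that case $A/B$ is regular at $\delta=0$.

**Lemma 1.** Let $x$ be independent of $\delta$, and let $\phi(\delta)$ be holomorphic. The relation $A\approx B$ is preserved when both $A_n$ and $B_n$ are multiplied by $\exp\big(\frac12x\delta(n,n)+|n|\phi(\delta)\big)$. If $\phi(0)=0$, it is also preserved when $B_n$ alone is multiplied by $e^{|n|\phi}$.

*Proof.* The factor $e^{|n|\phi}$ is a regular rescaling of $Q$, for which both claims are immediate. For the quadratic factor, put $S=\delta\log\sum_nA_ne^{x\delta(n,n)/2}Q^n$. Its coefficients obey
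$$\partial_xS_n=\tfrac12\delta\,(n,n)S_n+\tfrac12\sum_{n'+n''=n}(n',n'')S_{n'}S_{n''}.$$
By induction on $n$, each $S_n$ is regular at $\delta=0$, and its value there depends only on the values of $S$ at $x=\delta=0$. ∎

Let $\Lambda=\mathbb Z+\mathbb Z\tau$, and let $\omega=a\tau+b$, with $a,b\in\mathbb Q$, have order $k$ modulo $\Lambda$. Let $h$ be the denominator of $a$, and put $d=k/h$. Then
$$\Lambda+\mathbb Z\omega=\tfrac1d(\mathbb Z+\mathbb Z\tau'),\qquad \tau'\in\tfrac dh\tau+\mathbb Q .$$
Define
$$Z^\omega_n=\mathsf e(aL_n)\,Z_n(\tau;\omega+\delta,z_2,z_3),\qquad \widetilde Z=Z(\tau';dk\delta,dz_2,dz_3;Q^k).$$
By (2.3), $Z^\omega$ depends only on $\omega$ modulo $\Lambda$.

**Lemma 2.** Under (A) and (B), $Z^\omega\approx\widetilde Z$.

*Proof.* First take $\omega=1/k$. By (B), the only poles of $G_n$ on the real $z_1$-axis are simple poles at the integers. Thus only the multiple covers of order divisible by $k$ are singular at $z_1=1/k$. Their sum is $\frac1k\log Z(k\tau;k\delta,kz_2,kz_3;Q^k)$. Since the pole is simple, the prefactor can be absorbed into $\delta$:
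$$Z^{1/k}(\tau;\delta,z_2,z_3;Q)\approx Z(k\tau;k^2\delta,kz_2,kz_3;Q^k).\tag{3.1}$$

For general $\omega$, choose $\gamma$ with $(c,c')\equiv(ka,kb)$ modulo $k$, so that $\omega\equiv J/k$. Write $z=(\delta,z_2,z_3)$. Equations (2.1) and (2.2) give
$$Z_n^{1/k}(\gamma\tau;z/J)=\mathsf e\big(cI_n(z)/J\big)\,Z_n^\omega(\tau;z).$$
We also have $\Lambda+\mathbb Z\omega=\frac Jk(\mathbb Z+\mathbb Z\,k\gamma\tau)$. Hence $k\gamma\tau=\gamma'\tau'$ for some $\gamma'\in SL(2,\mathbb Z)$ with automorphy factor $J/h$. Comparing imaginary parts shows that its lower left entry is $c/d$.

Now evaluate (3.1) at $(\gamma\tau;z/J)$. By (2.2), the coefficient of $Q^{kn}$ on the right is
$$\mathsf e\Big(\frac{ck}{J}I_n(k\delta,z_2,z_3)\Big)\widetilde Z_{kn}=\mathsf e\Big(\frac cJ\big[I_{kn}(z)+k(k-1)|n|z_3\delta\big]\Big)\widetilde Z_{kn}.$$
Lemma 1 removes the term proportional to $z_3\delta$, and then removes the common factor involving $I$ from both sides. ∎

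### 3.2 A maximum principle

For $w\in\mathbb R^3$, give the monomial $q^eq_1^iq_2^jt^l$ the *weight* $e+iw_1+jw_2+lw_3$. This is the power of $|q|$ that it carries at $z=w\tau$. Let $\nu_w$ denote the least weight occurring in a series, and put $\nu_w(Z_n)=\nu_w(\mathcal N_n)-\nu_w(\mathcal D_n)$. We measure the size of $Z_n$ by
$$\psi_n(w)=-\nu_w(Z_n)-I_n(w).$$
By (2.3), $\psi_n$ is periodic under $\mathbb Z^3$. It shares the two reflection symmetries of $Z_n$. Since $\mathcal N_n$ contains no negative powers of $q$, we have $\psi_n(0)\le0$.

The *walls* of $Z_n$ are the planes $w_i\in\frac1k\mathbb Z$, for $i=1,2$ and $k\le M(n)$. They divide $\mathbb R^3$ into chambers. Appendix A proves the following facts.

- **F1.** $Z_n$ has a Fourier expansion in each chamber. For $w$ in the closure of the chamber, its least weight is $\nu_w(Z_n)$. In the four chambers adjacent to the origin, it is obtained by expanding each $q$-coefficient of $Z_n$ in $q_1^{\pm1}$ and $q_2^{\pm1}$.
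- **F2.** At a torsion point $z_1=w_1\tau+b$, every Laurent coefficient of $Z_n$ has weight at least $\nu_w(Z_n)$.
- **F3.** Suppose the coefficient of a monomial changes across a $w_1$-wall at $w$. Then its weight is at least the least weight of the polar coefficients of $Z_n$ at the points $z_1=w_1\tau+b$.

**Lemma 3.** Let $w_1$ be rational with denominator $h\ge2$. Let $\Psi_n$ be real numbers with $\Psi_0=0$ and $\Psi_{n'}+\Psi_{n''}\le\Psi_{n'+n''}$. Fix $n$, and suppose that $\psi_{n'}(w)\le\Psi_{n'}$ for all $n'<n$. Suppose also that
$$\tfrac dh\,\psi_{n'}(0,hw_2,hw_3)\le\Psi_{dhn'}\qquad\text{whenever } d\ge1,\ dhn'\le n.\tag{3.2}$$
Then every monomial of $Z_n$ whose coefficient changes across the $w_1$-wall at $w$ has weight at least $-\Psi_n-I_n(w)$.

*Proof.* Put $\beta(n)=-\Psi_n-|n|w_3(w_2+w_3)$, which is subadditive in $n$. Take a torsion point $\omega=w_1\tau+b$ of order $k=dh$. We say that a Laurent series in $\delta$ has weight at least $\beta$ if all its coefficients do.

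By F2 and (2.1), $Z^\omega_{n'}$ has weight at least $\beta(n')$ for $n'<n$. Since $\mathsf e(\tau')$ is a constant times $q^{d/h}$, F2 shows that $\widetilde Z_{kn'}$ has weight at least
$$\tfrac dh\,\nu_{(0,hw_2,hw_3)}(Z_{n'})=-\tfrac dh\psi_{n'}(0,hw_2,hw_3)-k|n'|w_3(w_2+w_3).$$
By (3.2), this is at least $\beta(kn')$.

Let $W=Z^\omega/\widetilde Z$. Subadditivity shows that $W_{n'}$ has weight at least $\beta(n')$ for $n'<n$. Hence
$$Z^\omega_n-W_n=\sum_{0<n'\le n}\widetilde Z_{n'}W_{n-n'}$$
has weight at least $\beta(n)$. By Lemma 2, $W_n$ has no pole. The polar coefficients of $Z_n$ at $\omega$ therefore have weight at least $\beta(n)-w_1L_n(w)=-\Psi_n-I_n(w)$. Now apply F3. ∎

We need two functions on the real span of the roots. Let $\|x\|$ be the norm whose unit ball is the convex hull of the roots. Let
$$\mathcal E(x)=\inf\ \mathbb E\big[\tfrac12(\lambda,\lambda)\big],\qquad\Delta(x)=\mathcal E(x)-\tfrac12(x,x),$$
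where the infimum runs over finitely supported probability measures on the root lattice with mean $x$.

Mixing measures shows that $\mathcal E$ is convex. The function $\Delta$ is half the least variance. It therefore vanishes on the lattice, and convolving measures shows that it is subadditive. Moreover,
$$\mathcal E(x)\ge\|x\|.\tag{3.3}$$
To see this, write a lattice vector $\lambda$ as a sum of the least possible number $\ell$ of roots. Their mutual products are nonnegative, because two roots with negative product add up to a root or to zero. Hence $\frac12(\lambda,\lambda)\ge\ell\ge\|\lambda\|$, and (3.3) follows by convexity of the norm.

**Proposition 4.** Assume (A) and (B). For every $n$, every $s\in[0,1]$ and every real $s'$,
$$\begin{aligned}
&\text{(a)}\quad\psi_n(s,0,0)\le0,\\
&\text{(b)}\quad\psi_n(s,-s,0)\le-\Delta(sn),\\
&\text{(c)}\quad\psi_n\big(s,s',-\tfrac12(s+s')\big)\le\tfrac14|n|(s-s')^2 .
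\end{aligned}$$
By periodicity, (a) holds for all real $s$.

*Proof.* In each case, call the segment $w(s)$ and the right-hand side $\Psi_n(s)$. Each $\Psi_n$ is superadditive in $n$. The function $\Psi_n(s)+I_n(w(s))$ equals, respectively,
$$0,\qquad-\mathcal E(sn),\qquad\big(\tfrac12(n,n)-|n|\big)ss' ,$$
and so is concave in $s$. We first show that the inequality follows once it holds at $s=0,1$ and (3.2) holds at every rational $s\in(0,1)$.

Use induction on $n$, and suppose that the inequality fails at some $s_0$. By F1, a chamber adjacent to $w(s_0)$ contains a monomial for which the function
$$s\mapsto-\Psi_n(s)-I_n(w(s))-\big(\text{weight of the monomial at }w(s)\big)$$
is positive at $s_0$. This function is convex, so it stays positive on $[0,s_0]$ or on $[s_0,1]$.

Follow that interval to its endpoint through adjacent chambers, crossing one wall at a time. If the segment lies inside a wall, stay on one side of it. At the endpoint the monomial is absent, since the inequality holds there. Its coefficient must therefore change at an interior wall, where the function above is positive. This contradicts Lemma 3. In case (b) the segment also crosses $w_2$-walls, and for those we use Lemma 3 with $z_1\leftrightarrow z_2$.

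It remains to check the endpoints and (3.2). Write a rational value of $s$ as $j/h$.

In (a) and (b), the endpoints and the points occurring in (3.2) lie in $\mathbb Z^3$, where $\psi\le0$. The corresponding values of $\Psi$ vanish. In (b) this is because $dhsn'$ is a lattice vector. This proves (a) and (b).

For (c), part (a) and the two symmetries give $\nu_w(Z_n)\ge0$ at $w=(0,A,0)$ and at $w=(0,A,-A)$, for every real $A$. Since $\mathcal D_n$ does not involve $z_3$, $\nu_w(Z_n)$ is concave in $w_3$. It is therefore nonnegative at the midpoint, which means
$$\psi_n(0,A,-A/2)\le\tfrac14|n|A^2.\tag{3.4}$$
Modulo $\mathbb Z^3$, the endpoints have this form with $A=s'$ and $A=s'-1$, so (3.4) covers them. The point in (3.2) has this form with $A=hs'-j=h(s'-s)$. Hence the left side of (3.2) is at most $\frac14dh|n'|(s-s')^2=\Psi_{dhn'}$. ∎

### 3.3 The vanishing bound

**Theorem 1.** Assume (A) and (B), and let $M=M(n)$. If $N^{n,e,\mu}_{j_-j_+}\neq0$, then
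$$2j_-+2j_++|\mu|\le2eM+1,\tag{3.5}$$
$$2j_-\le eM+1-\|n\|,\tag{3.6}$$
$$2j_+\le eM+1+\frac1M\sum_an_a(n_a-1).\tag{3.7}$$

*Proof.* Put $s=1/M$, and take $s'=s$ in (c). We use Proposition 4, the bound (3.3), and the inequality $\frac12(n,n)-|n|\le\sum_an_a(n_a-1)$. They give $\nu_w(Z_n)\ge\beta(n)$ for the following three choices.

| $w$ | $\beta(n)$ | weights of $u,v,y$ | $\nu_w(V-U)$ |
|---|---|---|---|
| $(s,0,0)$ | $0$ | $s/2,\ s/2,\ s/2$ | $-s/2$ |
| $(s,-s,0)$ | $s\Vert n\Vert$ | $s,\ 0,\ 0$ | $-s$ |
| $(s,s,-s)$ | $-s^2\sum_an_a(n_a-1)$ | $0,\ s,\ 0$ | $-s$ |

The same estimates hold at every degree $n'\le n$. For all these degrees, the three points lie in the closures of chambers adjacent to the origin. By F1, the estimates thus apply to the ordinary $q$-expansions.

Each $\beta$ is subadditive. The estimates therefore survive taking the logarithm and subtracting multiple covers, and so hold for $G_n$. Consequently every monomial of $f_n$ has weight at least $\beta(n)+\nu_w(V-U)$.

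Given a nonzero invariant, we may assume that $(j_-,j_+)$ is componentwise maximal among the nonzero invariants with the same $n,e,\mu$. Then $q^eu^{-2j_-}v^{-2j_+}y^{-|\mu|}$ occurs in $f_n$. The three rows of the table give (3.5), (3.6) and (3.7). ∎

Let us compare this with the conjecture. Since $\|n\|>0$ and $2j_-$ is an integer, (3.6) proves (2.4) for $\mu\le e+1$ in every type. In type A we have $\|n\|\ge M$, which gives the stronger bound $2j_-\le(e-1)M+1$. For $\mu\ge e+2$, (3.5) implies (2.4) whenever $2j_-\le2j_++e$.

Likewise, (3.7) implies $2j_+\le(e+2)M$ whenever at most two entries of $n$ exceed one. The first counterexample below has three such entries.

## 4 Applications

### 4.1 A closed formula for the extremal invariants

We call an invariant *extremal* if it saturates (3.5). Fix $M\ge1$ and work modulo all $Q_a^{M+1}$. With variables $X,p,\sigma$ and $(x;p)_\infty=\prod_{i\ge0}(1-xp^i)$, define
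$$P=\prod_{\alpha>0}\frac{(Q^\alpha;p)_\infty}{(-\sigma Q^\alpha;p)_\infty},\qquad g=\frac X{1-X}\,\frac{(1+\sigma)(p+\sigma)}{p^M(p-1)},$$
$$K=\sum_{\alpha>0}(-\sigma)^{|\alpha|-1}Q^{M\alpha}T_\alpha,\qquad T_\alpha Q^n=p^{-(\alpha,n)}Q^n .$$
Here $\alpha$ runs over the positive roots. Only roots whose coefficients are all 0 or 1 survive in $K$.

**Theorem 2.** Assume (A)–(C). Let $M(n)=M$, $e\ge1$, $\mu\ge0$ and $2j_-+2j_++\mu=2eM+1$. Then $N^{n,e,\mu}_{j_-j_+}$ is the coefficient of $Q^nX^ep^{\,2j_--eM}\sigma^\mu$ in
$$(p-1)\log\big(e^{gK}P\big).\tag{4.1}$$

*Proof.* Set $X=qq_1^{-M}$, $p=q_2$ and $\sigma=-1/t$. At $w=(1/M,0,0)$, every $Z_n$ with $M(n)\le M$ has nonnegative weight. Let $\bar Z_n$ be its part of weight zero. By the product formula for $\mathcal D_n$, this is a rational function of $X$ with poles at most at $0$, $1$ and $\infty$.

Its expansions in $X$ and in $X^{-1}$ occur in the chambers just below and just above $w_1=1/M$. The monomial $X^e$ has weight $e(1-Ms)$ at $(s,0,0)$. Proposition 4(a) thus excludes negative powers of $X$ from the first expansion, and positive powers from the second. Hence $\bar Z_n$ is a polynomial in $X/(1-X)$. At $X=0$, the series $\bar Z$ is the $q_1\to0$ limit of $Z|_{q=0}$. By (C), this limit is $P$.

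Apply Lemma 2 with $\omega=\tau'=\tau/M$ and $d=1$, so that $X=\mathsf e(-M\delta)$, and keep the $q^0$ terms. The left side becomes $\mathcal G\bar Z$, where
$$\mathcal G\,Q^n=p^{(n,n)/2M}\,t^{|n|/M}Q^n .$$
The right side becomes $Z|_{q=0}$, evaluated at $q_1=1/X$ with $Q$ replaced by $Q^M$. Its multiple covers vanish modulo $Q_a^{M+1}$.

Each coefficient of $\log\mathcal G\bar Z$ is therefore a polynomial in $X/(1-X)$ with at most a simple pole at $X=1$. Its residue and its value at $X=0$ are known, and they determine it:
$$\log\mathcal G\bar Z=\log\mathcal GP-\frac X{1-X}\,\frac{(1-t)(1-tp)}{t(1-p)}\sum_{\alpha>0}Q^{M\alpha}.$$
Since $\mathcal G^{-1}Q^{M\alpha}\mathcal G=p^{-M}t^{-|\alpha|}Q^{M\alpha}T_\alpha$, this says that $\bar Z=e^{gK}P$.

Finally we read off the invariants. By the estimate for $G_{n/k}$ in the proof of Theorem 1, a multiple cover of order $k\ge2$ has positive weight at every positive order in $q$. Thus $[\log\bar Z]_n$ is the weight-zero part of $G_n$, apart from the $X^0$ term.

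The weight-zero monomials of $vf_n=(1-q_1)(1-p)G_n$ come only from extremal multiplets. Each such multiplet contributes its invariant times
$$(-1)^{\mu+1}\,v\,q^eu^{-2j_-}v^{-2j_+}y^{-\mu}=-X^ep^{\,2j_--eM}\sigma^\mu .$$
This proves the theorem. ∎

For $n=M\alpha_a$, the $X$-dependent part of (4.1) is $\frac X{1-X}p^{-M}(1+\sigma)(p+\sigma)$. Hence for every $e,M\ge1$ there is a multiplet with
$$\mu=0,\qquad 2j_-=(e-1)M+1,\qquad 2j_+=(e+1)M .$$
It saturates all three inequalities of Theorem 1.

### 4.2 Counterexamples

**The right spin.** Let $\Gamma$ be a connected subdiagram with $\ell$ nodes, and take $n=M\sum_{a\in\Gamma}\alpha_a$ with $M\ge2$. To select $\mu=0$, set $\sigma=0$. Then only simple roots occur in $K$. As $p\to0$, the coefficients of $P$ are regular and
$$g=-\frac X{1-X}\,p^{1-M}\big(1+O(p)\big).$$

A term of $e^{gK}P$ is specified by a set $\Gamma'$ of nodes on which $K$ acts, together with a monomial of $P$ supported outside $\Gamma'$. The term carries a factor $g^{|\Gamma'|}$. The shifts give a further factor $p^M$ for each edge inside $\Gamma'$, and a nonnegative power of $p$ from the monomial of $P$.

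The coefficient of $Q^n$ in the logarithm therefore has order at least $\ell(1-M)$ in $p$. This order is reached exactly by products whose sets $\Gamma'$ partition $\Gamma$ and contain no edges. Their total coefficient is $g^\ell$ times the coefficient of $\prod_{a\in\Gamma}x_a$ in
$$\log\sum_{\Gamma'\text{ without edges}}\ \prod_{a\in\Gamma'}x_a .$$
By the Mayer expansion, the latter is the sum of $(-1)^{\#\text{edges}}$ over connected spanning subgraphs of $\Gamma$. Since $\Gamma$ is a tree, it equals $(-1)^{\ell-1}$.

The leading term of (4.1) is thus $p^{\ell(1-M)}X^\ell/(1-X)^\ell$. For $e\ge\ell$ we obtain
$$N^{n,e,0}_{j_-j_+}=\binom{e-1}{\ell-1}\quad\text{at}\quad2j_-=eM-\ell(M-1),\quad2j_+=eM+1+\ell(M-1).\tag{4.2}$$
These multiplets saturate (3.7). They violate (2.5) when $\ell=3$ and $M\ge3$, and when $\ell\ge4$ and $M\ge2$. Since $\ell$ can grow with the rank, no bound $2j_+\le(e+C)M$ holds with $C$ independent of the rank.

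**The left spin.** Number the nodes of $E_6$ so that $1,\dots,5$ form a chain and node 6 is attached to node 3. Take $n=(1,2,2,2,1,1)$, so that $M=2$. We compute the coefficient of $X^2p^{-1}\sigma^6$ in (4.1).

The term linear in $g$ is $X/(1-X)$ times the $e=1$ coefficient. By (3.5) its degree in $\sigma$ is at most 5, so only the $g^2$ term matters. That term is $g^2$ times the coefficient of $Q^n$ in
$$\sum_{\{\alpha,\beta\}}(-\sigma)^{|\alpha|+|\beta|-2}Q^{2\alpha+2\beta}\left[p^{-2(\alpha,\beta)}\frac{T_\alpha T_\beta P}P-\frac{T_\alpha P}P\,\frac{T_\beta P}P\right].$$
The sum runs over unordered pairs of roots with disjoint supports in $\{2,3,4\}$.

Only roots $\gamma$ supported away from $\alpha$ and $\beta$ matter in $P$, and these lie in subdiagrams of type A. Put $\rho=1+\sigma$ and
$$R(x)=\frac{1+\sigma x}{1-x}=1+\rho x+\cdots .$$
If $(\alpha,\gamma)=-1$, then $T_\alpha$ multiplies the $\gamma$-factor of $P$ by $R(Q^\gamma)$. If also $(\beta,\gamma)=-1$, then $T_\alpha T_\beta$ multiplies it by $R(Q^\gamma)R(pQ^\gamma)$. In each case below, the remaining degree is a sum of such roots in exactly one way.

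| pair $\{\alpha,\beta\}$ | roots $\gamma$ used | contribution |
|---|---|---|
| $\alpha_2,\ \alpha_3$ | $\alpha_1,\ \alpha_6,\ \alpha_4,\ \alpha_4+\alpha_5$ | $(p^2-1)\rho^4$ |
| $\alpha_2,\ \alpha_3+\alpha_4$ | $\alpha_1,\ \alpha_6,\ \alpha_5$ | $-\sigma(p^2-1)\rho^3$ |
| $\alpha_2,\ \alpha_4$ | $\alpha_1,\ \alpha_5,\ \alpha_3,\ \alpha_3+\alpha_6$ | $\big((1+p)^2-4\big)\rho^4$ |

The first two rows each have a mirror image under the diagram symmetry. The total is $(p-1)\big[2(p+1)\rho^3+(p+3)\rho^4\big]$. The $g^2$ term of (4.1) is therefore
$$\frac{X^2}{(1-X)^2}\,\frac{(p+\sigma)^2}{p^4}\Big[2(p+1)\rho^5+(p+3)\rho^6\Big].$$
Its $X^2p^{-1}$ coefficient is $2\rho^5+\rho^6$, in which $\sigma^6$ has coefficient 1. So there is a multiplet with $e=2$, $\mu=6$, $2j_-=3$ and $2j_+=0$. For these degrees, (2.4) would require $2j_-\le5/2$.

Conditions (A)–(C) are inherited by subdiagrams, so we have proved the following.

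**Corollary.** Conditions (A)–(C) are incompatible with (2.5) in every ADE type of rank at least three. They are incompatible with (2.4) in types $E_6$, $E_7$ and $E_8$. In particular, they force $N^{n,e,\mu}_{j_-j_+}=1$ in the following cases.

| type | $n$ | $e$ | $\mu$ | $(2j_-,2j_+)$ | conjectured bound |
|---|---|---|---|---|---|
| $A_3$ | $(3,3,3)$ | 3 | 0 | $(3,16)$ | $2j_+\le15$ |
| $A_4,\ D_4$ | $(2,2,2,2)$ | 4 | 0 | $(4,13)$ | $2j_+\le12$ |
| $E_6$ | $(1,2,2,2,1,1)$ | 2 | 6 | $(3,0)$ | $2j_-\le5/2$ |

### 4.3 Consistency checks

We first compare with the refined invariants tabulated in appendix C of [1], at $n=(1,1,2,1,1,1)$ in $E_6$ and $n=(1,1,2,1,1,1,1)$ in $E_7$. In both cases only $\alpha_3$ contributes to $K$, and each leg of the diagram supplies one factor $\rho$. The $X$-dependent part of (4.1) is
$$\frac X{1-X}\,p^{-2}(1+\sigma)^4(p+\sigma).$$
The extremal invariants are thus $\binom4\mu$ at $2j_-=2e-1$, and $\binom4{\mu-1}$ at $2j_-=2e-2$. For $(e,\mu)=(1,1),(2,2),(2,4)$ this gives the pairs $(4,1)$, $(6,4)$ and $(1,4)$. These are the outermost entries of those tables.

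Next we derive a type-A counterexample without using (A)–(C). The partition function of [2] is a sum over one Young diagram per node, with interactions between neighboring nodes only. A node that carries one string has a single box as its diagram. Hence $\partial_{Q_b}\log Z$ at $Q_b=0$ factorizes into a left and a right part, which gives
$$f_{(n_L,1,n_R)}=f_{(n_L,1)}\,f_{(1,n_R)}/f_{(1)} .$$

The same series is the instanton partition function of the $U(r+1)$ theory with adjoint matter, up to its perturbative and abelian factors [2, 14]. Apart from a $Q$-independent term, the coefficient of $q$ in $\log Z$ is
$$\frac{Y-U}{V-U}\sum_{i=1}^{r+1}\prod_{j\ne i}\Big(1-v^{\operatorname{sgn}(j-i)}(Y-V)Q_{ij}+O(Q_{ij}^2)\Big).$$
Here $Q_{ij}=Q_{ji}=Q_i\cdots Q_{j-1}$ for $i<j$, and each factor depends on $Q$ only through $Q_{ij}$.

For $n=(1,2,1)$, only $i=2$ and $i=3$ contribute, and
$$f_{(1,2,1)}=-q\,V(Y-U)(Y-V)^3+O(q^2).$$
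Since $f_{(1)}=Y-V+O(q)$, the degree $n=(1,2,1,2,1,2,1,2,1)$ of $A_9$ has
$$f_n=q^4\,V^4(Y-U)^4(Y-V)^9+O(q^5).$$
The monomial $-q^4u^4v^{13}$ exhibits a multiplet with $2j_+=13$, whereas (2.5) allows at most 12. This multiplet saturates both (3.5) and (3.7).

## 5 Concluding remarks

We have shown that the modular ansatz and the GV form imply sharp vanishing bounds for all ADE M-strings, and we have computed the extremal invariants in closed form.

The modular bootstrap remains valid once (2.4) and (2.5) are replaced by Theorem 1. The new bounds follow from (A) and (B), so imposing them never removes a solution. The uniqueness criterion of [6] needs only that finitely many spins occur at each degree, so it applies as before.

Three questions remain open. First, we have not decided whether (2.4) holds in types A and D in the range $\mu\ge e+2$ and $2j_->2j_++e$. Second, the proofs of (3.5) and (3.7) do not use the positivity of $\Omega$. They therefore apply to simply-laced affine diagrams whenever (A) and (B) hold, but we have not examined their sharpness for little strings. Third, the twisted genera of [9] transform only under congruence subgroups. A version of Lemma 2 for them would require data at several cusps.

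## A Fourier expansions

Consider series in $q,q_1,q_2,t$ whose exponents are rational with bounded denominator. Require that, for every $w$, only finitely many terms lie below any given weight. These series form a ring that contains $\mathcal N_n$ and $\mathcal D_n$. The part of least weight of such a series is a Laurent polynomial, and these parts multiply. Hence $\nu_w$ is a valuation, and it extends to quotients.

*Proof of F1.* Write $1/\mathcal D_n$ using the product formula for $\theta$. Expand each factor $1/(1-\text{monomial})$ in whichever of the monomial and its inverse has positive weight in the chamber. For $w$ in the closure of the chamber, the result has least weight $-\nu_w(\mathcal D_n)$.

Multiplying by $\mathcal N_n$ gives an expansion of $Z_n$ with least weight at least $\nu_w(Z_n)$. Multiplying that expansion by $\mathcal D_n$ gives the reverse inequality. In a chamber adjacent to the origin, $k|w_i|<1$ for all $k\le M(n)$. Every factor containing $q$ is then expanded in positive powers of $q$, which proves the last statement.

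*Proof of F2.* Substitute $z_1=w_1\tau+b+\delta$. This preserves the weight of each monomial, so the Taylor coefficients of $\mathcal N_n$ have weight at least $\nu_w(\mathcal N_n)$.

Each factor $\theta(kz_1)$ becomes a product of three pieces: the power $q^{\nu_w(\theta(kz_1))}$, a nonzero function of $\delta$ alone, and a series of the form $1+$ positive powers of $q$. The Laurent coefficients of its inverse thus have weight at least $-\nu_w(\theta(kz_1))$. This proves F2. It also shows that taking the weight-zero part commutes with Laurent expansion, as used in Theorem 2.

*Proof of F3.* The coefficient of $q_1^i$ is the integral of $Z_nq_1^{-i}$ over a horizontal period in $z_1$. Moving the contour across the wall changes it by the residues at the points $z_1=w_1\tau+b$. Each residue is $q^{-iw_1}$ times a complex linear combination of polar coefficients of $Z_n$. Expanding these coefficients in the remaining variables, as in F1, and restoring the factor $q_1^i$ proves the claim.

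## References

1. Z. Duan and J. Nahmgoong, *Bootstrapping ADE M-strings*, arXiv:2009.03626.
2. B. Haghighat, A. Iqbal, C. Kozçaz, G. Lockhart and C. Vafa, *M-strings*, arXiv:1305.6322.
3. A. Gadde, B. Haghighat, J. Kim, S. Kim, G. Lockhart and C. Vafa, *6d string chains*, arXiv:1504.04614.
4. M.-x. Huang, S. Katz and A. Klemm, *Topological string on elliptic CY 3-folds and the ring of Jacobi forms*, arXiv:1501.04891.
5. M. Del Zotto and G. Lockhart, *On exceptional instanton strings*, arXiv:1609.00310.
6. J. Gu, M.-x. Huang, A.-K. Kashani-Poor and A. Klemm, *Refined BPS invariants of 6d SCFTs from anomalies and modularity*, arXiv:1701.00764.
7. Z. Duan, J. Gu and A.-K. Kashani-Poor, *Computing the elliptic genus of higher rank E-strings from genus 0 GW invariants*, arXiv:1810.01280.
8. J. Gu, B. Haghighat, A. Klemm, K. Sun and X. Wang, *Elliptic blowup equations for 6d SCFTs. III: E-strings, M-strings and chains*, arXiv:1911.11724.
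9. Z. Duan, K. Lee, J. Nahmgoong and X. Wang, *Twisted 6d (2,0) SCFTs on a circle*, arXiv:2103.06044.
10. A. Dabholkar, S. Murthy and D. Zagier, *Quantum black holes, wall crossing, and mock modular forms*, arXiv:1208.4074.
11. K. Bringmann, L. Rolen and S. Zwegers, *On the Fourier coefficients of negative index meromorphic Jacobi forms*, arXiv:1501.04476.
12. M. Kontsevich and Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, arXiv:1006.2706.
13. S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, *The Habiro ring of a number field*, arXiv:2412.04241.
14. H.-C. Kim, S. Kim, E. Koh, K. Lee and S. Lee, *On instantons as Kaluza–Klein modes of M5-branes*, arXiv:1110.2175.
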